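\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Cb}{\mathbf C}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Kc}{\mathcal K}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Ima}{Im}
\numberwithin{equation}{section}

\begin{document}

\title[The strong Eshelby conjecture in hexagonal media]{The strong Eshelby conjecture for a range of eigenstresses in hexagonal media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in a transversely isotropic elastic medium only ellipsoidal inclusions are uniformly strained by a single axisymmetric eigenstress in an explicit range, with no assumptions on the boundary, and we obtain a stability estimate and a piezoelectric version.
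\end{abstract}
\maketitle

\section{Introduction}

In 1957 J.~Eshelby \cite{E57} found that a uniform eigenstress, prescribed in an ellipsoid inside an infinite elastic body, produces a strain which is uniform in this ellipsoid. The same happens in anisotropic media, see \cite{Mura}, and much of the mechanics of composites and precipitates rests on this fact. In \cite{E61} he conjectured that no other shape has this property. The conjecture is called \emph{weak} if uniformity is assumed for all eigenstresses, and \emph{strong} if it is assumed for just one.

For isotropic media the planar problem goes back to G.~Sendeckyj \cite{Send}. In dimension 3 the weak conjecture was proved by H.~Kang and G.~Milton \cite{KM} and by L.~Liu \cite{Liu}. The strong one was established in \cite{ACKLMZ} when the principal values of the eigenstress are all equal or all different. These proofs show that the Newtonian potential of the inclusion is quadratic inside it, and then apply the theorem of P.~Dive \cite{Dive} and W.~Nikliborc \cite{Nik}. For two equal principal values, $\sigma_1=\sigma_2\ne\sigma_3$, the progress is quite recent; we follow the account of H.~Mortazavi \cite[Sect.~1]{Mor}. Song proved the conjecture for
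\begin{equation}\label{Song}
 2\nu\le\sigma_3/\sigma_1\le3-4\nu,
\end{equation}
where $\nu$ is the Poisson ratio. Mortazavi treated a further range under the assumption that the inclusion does not rotate. Zhang and Cui obtained rigidity and stability for small perturbations of spheroids and of generic ellipsoids.

Much less is known for three-dimensional anisotropic media. T.~Yuan, K.~Huang and J.~Wang \cite{YHW} found, in each of four symmetry classes, special elasticity tensors for which \emph{two} suitable eigenstresses characterize ellipsoids. Using a construction from \cite{Liu}, they also showed that the strong conjecture is \emph{false} for certain combinations of a tensor and an eigenstress. The question is thus to find the combinations for which it is true.

In the present paper we consider this question for transversely isotropic media, which include all hexagonal crystals. The eigenstress is supposed to have the symmetry of the medium, as it does for thermal expansion or for a misfit of the lattice parameters. With the usual Voigt notation for the moduli, we prove the strong conjecture whenever $\sigma_1\ne0$ and
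\begin{equation}\label{range}
 \frac{c_{13}(c_{13}+2c_{44})}{c_{11}}\ \le\ (c_{13}+c_{44})\,\frac{\sigma_3}{\sigma_1}\ \le\ c_{33}+c_{44}\sqrt{\frac{c_{33}}{c_{11}}}\,.
\end{equation}
The moduli are not tied by any equation, and the anisotropy need not be small. The inclusion is an arbitrary bounded connected open set, and it may rotate. In the isotropic case \eqref{range} becomes \eqref{Song}. When the inequalities are strict, we also estimate the distance from the inclusion to an ellipsoid, without assuming this distance to be small. We do not settle the conjecture outside the range \eqref{range}; there it is open even for isotropic media.

The proof has two parts. First, we form from the displacement a vector field which is the resultant of \emph{central} forces exerted by the points of the inclusion. Then we extend the Dive--Nikliborc theorem to central forces of constant sign with an arbitrary dependence on the direction. The idea of comparing a double integral over the inclusion with its value for an ellipsoid, the difference having a definite sign, is present in the proof of Song's theorem in \cite{Mor}, where the difference is measured by means of chords. The representation of elastic fields in hexagonal media by two quasi-harmonic potentials, which we use to find the sign of the force, is due to H.~Elliott \cite{Ell}.

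\section{General setting}\label{setting}

We write $x=(x',x_3)\in\R^3$. Let $\Cb$ be a positive definite elasticity tensor, transversely isotropic about the $x_3$ axis, with moduli $c_{11},c_{13},c_{33},c_{44},c_{66}$. We set
\begin{equation}\label{consts}
 a=c_{13}+c_{44},\qquad m_-=\frac{c_{13}(c_{13}+2c_{44})}{c_{11}},\qquad m_+=c_{33}+c_{44}\sqrt{\frac{c_{33}}{c_{11}}}\,,
\end{equation}
so that \eqref{range} reads $m_-\le a\sigma_3/\sigma_1\le m_+$.

An \emph{inclusion} is a nonempty bounded connected open set $\Omega\subset\R^3$. Its characteristic function is denoted by $\chi$ and its volume by $|\Omega|$. For the eigenstress $\sigma=\operatorname{diag}(\sigma_1,\sigma_1,\sigma_3)$, the displacement $u$ is the unique solution of
\begin{equation}\label{eq}
 \dv\big(\Cb e(u)-\sigma\chi\big)=0\ \text{ in }\R^3,\qquad \nabla u\in L^2,\qquad u(x)\to0\ \text{ as }|x|\to\infty,
\end{equation}
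where $e(u)=\frac12(\nabla u+\nabla u^\top)$. The strain is \emph{uniform} if $e(u)$ is constant in $\Omega$. Since
$\partial_j\partial_ku_i=\partial_je_{ik}+\partial_ke_{ij}-\partial_ie_{jk}$ and $\Omega$ is connected, this means that $u$ is affine in $\Omega$.

Sets of measure zero do not influence $u$. So we say that $\Omega$ \emph{is an ellipsoid} if it differs from a solid ellipsoid by such a set. If $\Omega$ is the interior of its closure, it then coincides with the open ellipsoid.

\begin{theorem}\label{main}
Suppose that $\sigma_1\ne0$ and \eqref{range} holds. If the strain is uniform in the inclusion $\Omega$, then $\Omega$ is an ellipsoid.
\end{theorem}

Further on we need some more notation. A \emph{central kernel} is a vector function
\[
 k(x)=x\,\Lambda(x),
\]
where the real function $\Lambda$ is even, continuous on $\R^3\setminus0$ and homogeneous of degree $-3$. Such a kernel is locally integrable, so $k*\chi$ is continuous. We put $\mu=\int_{S^2}\Lambda\,d\theta$. For $\psi\in C_0^\infty(\R^3)$, polar co-ordinates give
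\[
 -\int k\cdot\nabla\psi\,dx=-\int_{S^2}\Lambda(\theta)\int_0^\infty\partial_r\psi(r\theta)\,dr\,d\theta=\mu\,\psi(0).
\]
In other words,
\begin{equation}\label{divk}
 \dv k=\mu\,\delta_0,\qquad \dv(k*\chi)=\mu\chi .
\end{equation}

The geometric statement behind Theorem \ref{main} is the following. For $\Lambda=|x|^{-3}$ it is the Dive--Nikliborc theorem.

\begin{theorem}\label{central}
Let $k$ be a central kernel with $\Lambda>0$ almost everywhere. If the field $k*\chi$ is affine in the inclusion $\Omega$, then $\Omega$ is an ellipsoid.
\end{theorem}

\section{Central kernels. An identity for the virial}

We place the origin at the centroid of $\Omega$ and introduce the positive matrix and the norm
\[
 \Sigma=\frac1{|\Omega|}\int_\Omega xx^\top dx,\qquad \|x\|=(x\cdot\Sigma^{-1}x)^{1/2}.
\]
Let $E_t=\{y:\|y\|<t\}$, and let $E$ be the one of these ellipsoids which has volume $|\Omega|$. The deviation of $\Omega$ from an ellipsoid will be measured by
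\begin{equation}\label{delta}
 \delta(\Omega)=\frac{|\Omega\setminus E|}{|\Omega|}=\frac{|E\setminus\Omega|}{|\Omega|}.
\end{equation}

\begin{proposition}\label{virial}
For any central kernel $k$ and $f=k*\chi$,
\begin{equation}\label{identity}
 \mu-\frac1{|\Omega|}\int_\Omega\Sigma^{-1}x\cdot f(x)\,dx=\Dc,
\end{equation}
where
\begin{equation}\label{D}
 \Dc=\frac1{|\Omega|}\int_\Omega dx\int_{E_{\|x\|}\setminus\Omega}\|x-y\|^2\Lambda(x-y)\,dy .
\end{equation}
\end{proposition}

\begin{proof}
All integrals below converge absolutely. The kernel $k$ is odd, so, symmetrizing in $x$ and $y$, we obtain
\begin{align}
 \int_\Omega\Sigma^{-1}x\cdot f\,dx&=\frac12\int_\Omega\int_\Omega\|x-y\|^2\Lambda(x-y)\,dy\,dx\notag\\
 &=\int_\Omega dx\int_{E_{\|x\|}\cap\Omega}\|x-y\|^2\Lambda(x-y)\,dy.\label{half}
\end{align}
The second equality holds since the integrand is symmetric and the pairs with $\|x\|=\|y\|$ form a null set.

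Now we calculate the inner integral over the whole ellipsoid $E_{\|x\|}$. The point $y=x-s\theta$, $s>0$, $\theta\in S^2$, lies in this ellipsoid if and only if $s<2(x\cdot\Sigma^{-1}\theta)\|\theta\|^{-2}$. In these co-ordinates
\[
 \|x-y\|^2\Lambda(x-y)\,dy=\|\theta\|^2\Lambda(\theta)\,s\,ds\,d\theta .
\]
We integrate in $s$ and use the evenness of $\Lambda$ to pass from the hemisphere $x\cdot\Sigma^{-1}\theta>0$ to the sphere. This gives
\begin{equation}\label{whole}
 \int_{E_{\|x\|}}\|x-y\|^2\Lambda(x-y)\,dy=\int_{S^2}\frac{(x\cdot\Sigma^{-1}\theta)^2}{\|\theta\|^2}\,\Lambda(\theta)\,d\theta .
\end{equation}
By the definition of $\Sigma$, the mean value of $(x\cdot\Sigma^{-1}\theta)^2$ over $x\in\Omega$ equals $\|\theta\|^2$. Hence the mean value of \eqref{whole} over $\Omega$ equals $\mu$. It remains to subtract \eqref{half}, divided by $|\Omega|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{central}]
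Let $f(x)=Bx+b$ in $\Omega$. Since $\Omega$ is open, \eqref{divk} gives $\Tr B=\mu$. The mean value of $\Sigma^{-1}x\cdot(Bx+b)$ over $\Omega$ is $\Tr(\Sigma^{-1}B\Sigma)=\Tr B$. So $\Dc=0$ by \eqref{identity}.

The integrand in \eqref{D} is positive almost everywhere, and the domain of integration contains $(\Omega\setminus E)\times(E\setminus\Omega)$. This product therefore has measure zero, and $\delta(\Omega)=0$ by \eqref{delta}.
\end{proof}

The last step has a quantitative form. Denote by $r_-^2$ and $r_+^2$ the smallest and the largest eigenvalues of $\Sigma$.

\begin{lemma}\label{lower}
If $\Lambda\ge\lambda_0>0$ on $S^2$, then
\[
 \Dc\ge\pi\lambda_0\,(r_-/r_+)^2\,\delta(\Omega)^2 .
\]
\end{lemma}

\begin{proof}
Write $\delta=\delta(\Omega)$; we may suppose that $\delta>0$. Let $x\in\Omega\setminus E$ and $t=\|x\|$, so that $E_t\supset E$. Then
\[
 |E_t\setminus\Omega|\ge\max\big(\delta|\Omega|,\ |E_t|-|\Omega|\big)\ge\frac\delta2|E_t|\ge\frac{2\pi}3\,\delta\,t^3r_-^2r_+ .
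\]
For the middle inequality one uses the first term of the maximum if $|E_t|\le2|\Omega|$, and the second term otherwise. For $y\in E_t$ we have $|x-y|\le r_+\|x-y\|$ and $\|x-y\|\le2t$, whence
\[
 \|x-y\|^2\Lambda(x-y)\ge\frac{\lambda_0}{r_+^3\|x-y\|}\ge\frac{\lambda_0}{2tr_+^3}.
\]
So the inner integral in \eqref{D} is at least $\frac\pi3\lambda_0\delta(r_-/r_+)^2\|x\|^2$.

The mean value of $\|x\|^2$ over $\Omega$ is $3$. Its mean value over $\Omega\setminus E$ is not smaller, because the norm is larger on $\Omega\setminus E$ than on $\Omega\cap E$. Thus $\int_{\Omega\setminus E}\|x\|^2dx\ge3\delta|\Omega|$, and the estimate follows.
\end{proof}

\section{The elastic field. Construction of the central kernel}\label{construction}

We return to the equation \eqref{eq}. Its solution is given by
$\hat u=-iA(\xi)^{-1}\sigma\xi\,\hat\chi$, where $A(\xi)$ is the acoustic matrix of $\Cb$. With the notation $p=|\xi'|^2$, $q=\xi_3^2$, this matrix is
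\[
 A(\xi)=\begin{pmatrix}(c_{66}p+c_{44}q)I+(c_{11}-c_{66})\xi'\xi'^\top&a\,\xi_3\xi'\\ a\,\xi_3\xi'^\top&c_{44}p+c_{33}q\end{pmatrix}.
\]
Substitution shows that $A(\xi)^{-1}\sigma\xi=(K\xi',K_3\xi_3)$, provided the functions $K(p,q)$, $K_3(p,q)$ satisfy
\begin{align}
 (c_{11}p+c_{44}q)K+aqK_3&=\sigma_1,\label{sys1}\\
 apK+(c_{44}p+c_{33}q)K_3&=\sigma_3.\label{sys2}
\end{align}
The determinant of this system,
\begin{equation}\label{det}
 \Delta(p,q)=(c_{11}p+c_{44}q)(c_{44}p+c_{33}q)-a^2pq,
\end{equation}
equals $\det A(\xi)/(c_{66}p+c_{44}q)$ and is positive for $\xi\ne0$. So $K$ and $K_3$ are smooth functions of $\xi\ne0$, homogeneous of degree $-2$.

We recall that the inverse Fourier transform of a function which is smooth on $\R^3\setminus0$ and homogeneous of degree $-j$, $j=1,2$, is again such a function, of degree $j-3$; see \cite[Theorems 7.1.16, 7.1.18]{Hor}. We denote by $\Kc$ the inverse Fourier transform of $K$, and define the kernel $k$ by
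\begin{equation}\label{khat}
 \hat k(\xi)=-i\,(c_{11}K\xi',\,M\xi_3),\qquad M=c_{44}K+aK_3 .
\end{equation}

\begin{proposition}\label{reduction}
The kernel $k$ is central, with $\mu=\sigma_1$ and
\begin{equation}\label{LK}
 x'\Lambda(x)=-c_{11}\nabla_{x'}\Kc(x).
\end{equation}
The field $f=k*\chi$ satisfies, for $j=1,2$,
\begin{equation}\label{gradf}
\begin{gathered}
 f_j=c_{11}u_j,\qquad \partial_jf_3=a\,\partial_ju_3+c_{44}\,\partial_3u_j,\\
 \partial_3f_3=\sigma_1\chi-c_{11}(\partial_1u_1+\partial_2u_2).
\end{gathered}
\end{equation}
In particular, if the strain is uniform, then $f$ is affine in $\Omega$.
\end{proposition}

\begin{proof}
The function $k$ is real, odd, smooth outside the origin and homogeneous of degree $-2$. The equation \eqref{sys1} can be written as
\begin{equation}\label{flux}
 c_{11}pK+qM=\sigma_1 .
\end{equation}
This means that $i\xi\cdot\hat k=\sigma_1$, that is, $\dv k=\sigma_1\delta_0$.

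We differentiate \eqref{flux} in $p$ and use the Euler relation $K+p\,\partial_pK=-q\,\partial_qK$. The result is
\[
 c_{11}\,\partial_qK=\partial_pM .
\]
Therefore $\partial_{\xi_3}(c_{11}K\xi_j)=\partial_{\xi_j}(M\xi_3)$ for $j=1,2$. Also $\partial_{\xi_1}(K\xi_2)=\partial_{\xi_2}(K\xi_1)$. So the curl of $\hat k$ vanishes for $\xi\ne0$. Being homogeneous of degree $-1$, $\hat k$ belongs to $W^{1,1}_{\rm loc}(\R^3)$, and its curl vanishes as a distribution as well. After the inverse Fourier transform this becomes $x\times k(x)=0$. Hence $k$ is central, and $\mu=\sigma_1$ by \eqref{divk}.

The relation \eqref{LK} and the first two relations in \eqref{gradf} follow from \eqref{khat} and from $\hat u=-i(K\xi',K_3\xi_3)\hat\chi$. The third one is the equation $\dv f=\sigma_1\chi$. If $u$ is affine in $\Omega$, then \eqref{gradf} shows that all first derivatives of $f$ are constant there.
\end{proof}

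The function $\Lambda$ has a simple mechanical meaning: $c_{11}^{-1}x'\Lambda(x)$ is the transverse displacement produced by a point inclusion. Thus $\Lambda>0$ says that a point inclusion pushes the material away from the symmetry axis.

\section{The sign of the kernel. Rigidity and stability}

We factorize the determinant \eqref{det} as $\Delta=c_{11}c_{44}(p+t_1q)(p+t_2q)$. Comparing coefficients, we find $t_1t_2=c_{33}/c_{11}$ and
\begin{equation}\label{roots}
 c_{44}(t_1+t_2)=c_{33}-m_-,\qquad c_{44}\sqrt{t_1t_2}=m_+-c_{33}.
\end{equation}
Since $\Delta>0$ for $p,q\ge0$, $p+q>0$, the numbers $t_1,t_2$ lie outside $(-\infty,0]$. They are either positive or nonreal and conjugate. Fractional powers are understood as the principal ones.

For a function $g$ analytic outside $(-\infty,0]$ we write
\[
 [g(t)]=\frac{g(t_1)-g(t_2)}{t_1-t_2},
\]
and $[g(t)]=g'(t_1)$ if $t_1=t_2$. With
\[
 \alpha=c_{44}\sigma_1,\qquad\beta=c_{33}\sigma_1-a\sigma_3,
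\]
the system \eqref{sys1}, \eqref{sys2} gives
\[
 c_{11}c_{44}K=\frac{\alpha p+\beta q}{(p+t_1q)(p+t_2q)}=\left[\frac{\alpha t-\beta}{p+tq}\right].
\]
The inverse Fourier transform of $(p+tq)^{-1}$ is $(4\pi)^{-1}(t|x'|^2+x_3^2)^{-1/2}$. For $t>0$ this follows from the case $t=1$ by a dilation of $x_3$, and for the other $t\notin(-\infty,0]$ by analytic continuation. Now \eqref{LK} yields
\begin{equation}\label{Lambda}
 \Lambda(x)=\frac{\ell(\omega)}{4\pi c_{44}|x|^3},\qquad
 \ell(\omega)=\left[\frac{t(\alpha t-\beta)}{(1-\omega+\omega t)^{3/2}}\right],\qquad \omega=\frac{|x'|^2}{|x|^2}.
\end{equation}

\begin{lemma}\label{sign}
Let $\sigma_1>0$ and let \eqref{range} hold. Then $\ell(\omega)>0$ for $0<\omega<1$. If both inequalities in \eqref{range} are strict, then $\ell>0$ on $[0,1]$.
\end{lemma}

\begin{proof}
We start with the endpoints. By \eqref{roots},
\begin{gather}
 \ell(0)=\alpha(t_1+t_2)-\beta=a\sigma_3-m_-\sigma_1,\label{end0}\\
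 \ell(1)=\big[\alpha t^{1/2}-\beta t^{-1/2}\big]=\frac{\alpha\sqrt{t_1t_2}+\beta}{\sqrt{t_1t_2}\,(\sqrt{t_1}+\sqrt{t_2})}
 =\frac{m_+\sigma_1-a\sigma_3}{\sqrt{t_1t_2}\,(\sqrt{t_1}+\sqrt{t_2})}.\label{end1}
\end{gather}
The last denominator is positive. So \eqref{range} says exactly that $\ell(0)\ge0$ and $\ell(1)\ge0$, and it suffices to prove the first statement. We note also that $\ell$ is positive somewhere, because $\mu=\sigma_1>0$.

Suppose that $t_1,t_2$ are positive and different. Then $(1-\omega+\omega t_2)^{3/2}\ell(\omega)$ is an affine function of the strictly monotone quantity
\[
 \left(\frac{1-\omega+\omega t_2}{1-\omega+\omega t_1}\right)^{3/2}.
\]
If $t_1=t_2$, then $(1-\omega+\omega t_1)^{5/2}\ell(\omega)$ is an affine function of $\omega$. An affine function which is nonnegative at both ends of an interval, and is not identically zero, is positive inside. This settles both real cases.

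Let now $t_1=\bar t_2=|t_1|e^{i\varphi}$, $0<\varphi<\pi$. By \eqref{range} and \eqref{roots},
\[
 0\le m_+-m_-=c_{44}|t_1|\,(1+2\cos\varphi),
\]
so $\varphi\le2\pi/3$. The number $w=t_1(\alpha t_1-\beta)$ is not zero, and
\[
 \ell(\omega)=\frac{|w|\,\sin\vartheta(\omega)}{|1-\omega+\omega t_1|^{3/2}\,\Ima t_1},\qquad
 \vartheta(\omega)=\arg w-\tfrac32\arg(1-\omega+\omega t_1).
\]
The function $\vartheta$ is strictly decreasing, and $\vartheta(0)-\vartheta(1)=3\varphi/2\le\pi$. Assume that $\ell(\omega_0)\le0$ for some $\omega_0\in(0,1)$. Choosing $\arg w$ properly, we have $\vartheta(\omega_0)\in[\pi,2\pi]$. Neither $\vartheta(0)$ nor $\vartheta(1)$ lies in $(\pi,2\pi)$, so $\vartheta(1)\le\pi$ and $\vartheta(0)\ge2\pi$. The range of $\vartheta$ is then exactly $[\pi,2\pi]$, and $\ell\le0$ everywhere. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Changing the signs of $\sigma$ and $u$, we may suppose that $\sigma_1>0$. By Proposition \ref{reduction}, the field $k*\chi$ is affine in $\Omega$. By \eqref{Lambda} and Lemma \ref{sign}, $\Lambda>0$ outside the $x_3$ axis and the plane $x_3=0$. So Theorem \ref{central} applies.
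\end{proof}

\begin{remark}
A hydrostatic eigenstress, $\sigma_1=\sigma_3$, satisfies \eqref{range} in every medium with $0\le2c_{13}\le c_{11}$ and $c_{13}+c_{44}\le c_{33}$. In fact, in this case $m_-\le\frac12c_{13}+c_{44}\le a\le c_{33}<m_+$. For the moduli $(c_{11},c_{13},c_{33},c_{44})=(60,22,62,16)$ GPa, close to those of magnesium, the theorem covers $0.53\le\sigma_3/\sigma_1\le2.05$.
\end{remark}

We pass to inclusions in which the field is only approximately uniform. For a function $F$ with mean value $F_\Omega$ over $\Omega$, let
\[
 \osc F=\Big(\frac1{|\Omega|}\int_\Omega|F-F_\Omega|^2dx\Big)^{1/2}.
\]

\begin{theorem}\label{stability}
Let $\sigma_1\ne0$ and let both inequalities in \eqref{range} be strict. Suppose that the inclusion $\Omega$ admits the Poincar\'e inequality
$\|g-g_\Omega\|_{L^2(\Omega)}\le P\,\|\nabla g\|_{L^2(\Omega)}$, $g\in H^1(\Omega)$. Then
\begin{equation}\label{stab}
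 \delta(\Omega)^2\le C\,\frac{P\,r_+^2}{r_-^3}\ \osc\nabla u,
\end{equation}
where $C$ depends only on $\Cb$ and $\sigma$.
\end{theorem}

\begin{proof}
Again let $\sigma_1>0$. By \eqref{gradf}, $f\in H^1(\Omega)$, the matrix $B=(\nabla f)_\Omega$ has trace $\sigma_1=\mu$, and $\osc\nabla f\le C_1\osc\nabla u$ with $C_1$ depending on $\Cb$ only. As in the proof of Theorem \ref{central}, the mean value of $\Sigma^{-1}x\cdot(Bx+f_\Omega)$ over $\Omega$ equals $\mu$. So \eqref{identity}, together with the Cauchy and Poincar\'e inequalities, gives
\[
 \Dc=-\frac1{|\Omega|}\int_\Omega\Sigma^{-1}x\cdot(f-Bx-f_\Omega)\,dx\le(\Tr\Sigma^{-1})^{1/2}P\,\osc\nabla f .
\]
Here $(\Tr\Sigma^{-1})^{1/2}\le\sqrt3/r_-$. By Lemma \ref{sign}, $\Lambda$ has a positive minimum on $S^2$, and it remains to apply Lemma \ref{lower}.
\end{proof}

For a Lipschitz inclusion one can replace $\nabla u$ in \eqref{stab} by $e(u)$, at the cost of the constant in the Korn inequality for $\Omega$.

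\section{The degenerate case}

If $a=c_{13}+c_{44}=0$, the system \eqref{sys1}, \eqref{sys2} splits. Here the answer is complete: \emph{a nonzero axisymmetric eigenstress characterizes ellipsoids if and only if $\sigma_1\ne0$.}

In fact, in this case $m_-=-c_{44}^2/c_{11}<0<m_+$, so \eqref{range} holds for all $\sigma_1\ne0$. If $\sigma_1=0$, then $K=0$ and $K_3=\sigma_3(c_{44}p+c_{33}q)^{-1}$. Thus $u_1=u_2=0$ and, after a dilation of $x_3$, the component $u_3$ is a multiple of the $x_3$-derivative of the Newtonian potential of the inclusion. Non-ellipsoidal inclusions in which this derivative is affine were constructed in \cite{Liu}; their use as anisotropic counterexamples is due to \cite{YHW}. In particular, some restriction on the eigenstress in Theorem \ref{main} is necessary.

\section{Piezoelectric media}

The proof that $k$ is central used only the equation \eqref{sys1} of transverse equilibrium. It therefore survives coupling with other fields. We show this for the crystal class $6mm$, which contains the wurtzite semiconductors.

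Let $e_{kij}$ be the piezoelectric tensor, with constants $e_{31},e_{33},e_{15}$. Let $\epsilon=\operatorname{diag}(\epsilon_{11},\epsilon_{11},\epsilon_{33})$ be the positive permittivity and $\phi$ the electric potential. Besides the eigenstress $\sigma$, the inclusion may carry an axial polarization, described by a constant $d$. The equations are $\dv T=0$, $\dv D=0$, where
\begin{gather*}
 T_{ij}=C_{ijkl}\,\partial_ku_l+e_{kij}\,\partial_k\phi-\sigma_{ij}\chi,\\
 D_i=e_{ikl}\,\partial_ku_l-\epsilon_{ij}\,\partial_j\phi-d\,\delta_{i3}\chi .
\end{gather*}
The decaying solution has the form $\hat u=-i(K\xi',K_3\xi_3)\hat\chi$, $\hat\phi=-iK_4\xi_3\hat\chi$. With $b=e_{31}+e_{15}$, the functions $K,K_3,K_4$ are found from
\begin{equation}\label{piezo}
\begin{aligned}
 (c_{11}p+c_{44}q)K+aqK_3+bqK_4&=\sigma_1,\\
 apK+(c_{44}p+c_{33}q)K_3+(e_{15}p+e_{33}q)K_4&=\sigma_3,\\
 bpK+(e_{15}p+e_{33}q)K_3-(\epsilon_{11}p+\epsilon_{33}q)K_4&=d.
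\end{aligned}
\end{equation}
The determinant of this system does not change if we replace the entries $ap,aq$ by $a\sqrt{pq}$ and the entries $bp,bq$ by $b\sqrt{pq}$. For $\xi\ne0$ the resulting symmetric matrix has a positive definite upper $2\times2$ block and a negative last diagonal entry, so it is invertible. Hence $K,K_3,K_4$ are smooth for $\xi\ne0$ and homogeneous of degree $-2$. As before, $-\nabla_{x'}\Kc$ is the transverse displacement produced by a point inclusion.

\begin{theorem}\label{piezothm}
Suppose that $x'\cdot\nabla_{x'}\Kc$ is negative almost everywhere or positive almost everywhere. If the strain and the electric field $-\nabla\phi$ are constant in the inclusion $\Omega$, then $\Omega$ is an ellipsoid.

The sign condition is satisfied if $\sigma_1\ne0$, both inequalities in \eqref{range} are strict, and $e_{31},e_{33},e_{15}$ are sufficiently small, depending only on $\Cb,\epsilon,\sigma,d$.
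\end{theorem}

\begin{proof}
Define $k$ by \eqref{khat}, now with $M=c_{44}K+aK_3+bK_4$. The first equation in \eqref{piezo} is again \eqref{flux}. The proof of Proposition \ref{reduction} shows that $k$ is central and that \eqref{LK} and \eqref{gradf} hold, with the additional term $b\,\partial_j\phi$ in $\partial_jf_3$. So $k*\chi$ is affine in $\Omega$, and Theorem \ref{central} applies to $k$ or to $-k$.

The restriction of $\hat k$ to $S^2$ depends continuously, in the $C^\infty$ topology, on the piezoelectric constants. Therefore $\Lambda|_{S^2}$ depends on them continuously in the uniform norm. When these constants vanish, $\Lambda$ is given by \eqref{Lambda} and has no zeros by Lemma \ref{sign}. This proves the second statement.
\end{proof}

\section{Conclusion}

Our results carry over to some media of lower symmetry. For an invertible matrix $L$, the substitution $\tilde u(Lx)=L^{-\top}u(x)$ transforms \eqref{eq} to the problem with the inclusion $L\Omega$, the eigenstress $L\sigma L^\top$ and the tensor $L_{ii'}L_{jj'}L_{kk'}L_{ll'}C_{i'j'k'l'}$. It preserves uniformity of the strain and the class of ellipsoids. So Theorem \ref{main} gives the strong conjecture for all pairs of a tensor and an eigenstress obtained in this way.

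Finally, we list what is not covered.
\begin{enumerate}
\item If $m_-\le m_+$, $\sigma_1\ne0$, and \eqref{range} fails, then the values \eqref{end0} and \eqref{end1} have opposite signs. Thus \eqref{range} is the exact range in which our kernel keeps its sign. Outside it the identity \eqref{identity} still gives $\Dc=0$, but we cannot conclude that $\Omega$ is an ellipsoid.
\item For media with $m_->m_+$ the range \eqref{range} is empty. This happens precisely when the roots $t_1,t_2$ are nonreal with $|\arg t_1|>2\pi/3$.
\item For eigenstresses which are not axisymmetric the construction of Section \ref{construction} does not apply.
\end{enumerate}

\end{document}
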